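\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\mathsf{e}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Fr}{\mathsf{F}}
\newcommand{\Pj}{\mathsf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\ta}{\mathsf{t}}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}
\let\div\relax
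\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Ideal fluids at and beyond the critical scaling]{Ideal Fluids from Quantum Coulomb Gases\\ at and beyond the Critical Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ quantum particles on $\T^d$, $d\in\{2,3\}$, with Coulomb repulsion of strength $1/(\vep^2N)$. Rosenzweig proved that their current converges to a solution of the incompressible Euler equation if the initial modulated energy vanishes and $\vep^2N^{2/d}\to\infty$, up to a logarithm when $d=2$. We find the exact range of $(N,\hbar,\vep)$ in which this implication holds. In dimension 2 it is the known one. In dimension 3 it is larger and depends on $\hbar$: the necessary and sufficient condition is $\max\{\vep^2N^{2/3},\hbar^{1/2}\vep^{5/2}N\}\to\infty$. We then measure the modulated energy from the many-body ground state energy. If $N(\hbar\vep)^{d/2}$ grows like a power of $N$, we show in both dimensions that the Euler limit persists at the critical scaling and for a power range beyond it, where the correlation energy per particle diverges. The velocity need only be Lipschitz. The proofs use a commutator estimate that exploits the kinetic energy, and a virial corrector that removes the oscillating stress of the Bogoliubov modes.
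\end{abstract}
\maketitle

\section{Introduction}
The velocity $u$ and pressure $p$ of an ideal fluid on $\T^d=\R^d/\Z^d$, $d\in\{2,3\}$, satisfy the \emph{incompressible Euler equation}
\begin{equation}\label{eq:Eul}
\p_tu+u\cdot\nabla u=-\nabla p,\qquad \div u=0,\qquad u|_{t=0}=u^0.
\end{equation}
We ask for which parameters this equation governs the current of $N$ particles with Hamiltonian
\begin{equation}\label{eq:ham}
H=-\frac{\hbar^2}{2}\sum_{j=1}^N\Delta_{x_j}+\frac1{\vep^2N}\sum_{j<l}V(x_j-x_l),\qquad -\Delta V=\delta_0-1,\quad \int_{\T^d}V=0,
\end{equation}
as $N\to\infty$ and $\hbar,\vep\to0$. The coupling exceeds the mean-field coupling $1/N$, and the limit is therefore called \emph{supercritical}.

\subsection{Background}
Brenier \cite{Br} obtained \eqref{eq:Eul} from the Vlasov--Poisson equation in the quasineutral limit $\vep\to0$ by means of a modulated energy. Serfaty and Duerinckx \cite{Se20} developed a version of this method for point charges. Han-Kwan and Iacobelli \cite{HI} combined the two and derived \eqref{eq:Eul} from Newton's law. Using a sharp commutator estimate (see also \cite{Se23}), Rosenzweig \cite{Ro23} enlarged their range of parameters to
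\begin{equation}\label{eq:old}
\frac{1+(\log N)\indic_{d=2}}{\vep^2N^{2/d}}\longrightarrow0.
\end{equation}
Rosenzweig and Serfaty \cite{RS} later treated confined Riesz gases. They also absorbed the logarithm into the modulated energy, and showed that the limit can fail at the threshold in one dimension. The survey \cite{Ro26} describes these developments.

For quantum particles, Golse and Paul \cite{GP} introduced a modulated energy for the case of fixed $\vep$. The closest predecessor of this article is \cite[Theorem 2.1]{Ro21}, which derives \eqref{eq:Eul} from \eqref{eq:ham} under condition \eqref{eq:old} for $C^{1,\alpha}$ velocities. That work suggests that \eqref{eq:old} is optimal and asks what happens at and beyond the threshold. Subsequent quantum results concern other models (e.g.\ \cite{BCY,BP}), and we know of none that relaxes \eqref{eq:old}.

Condition \eqref{eq:old} does not involve $\hbar$, because the commutator estimate is applied to each configuration separately. Its error is the energy of a crystal, and a quantum gas must pay kinetic energy to approach such a configuration. At high density, the ground state energy of charged bosons is instead given by Foldy's law \cite{Fo}. In dimension 3, Conlon, Lieb and Yau \cite{CLY} proved a lower bound of the correct order, and Lieb and Solovej \cite{LS,So} established the constant. We bring this scale into the dynamical problem.

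\subsection{Informal statement of results}
Set $\g(s)\coloneqq1+(\log s)\indic_{d=2}$ and
\begin{equation}\label{eq:scales}
\ell\coloneqq\sqrt{\hbar\vep},\qquad \nu\coloneqq N\ell^d,\qquad r\coloneqq\max\{\ell,N^{-1/d}\},\qquad \e\coloneqq\frac{\g(1/r)\,r^{2-d}}{\vep^2N}.
\end{equation}
Here $\ell$ is the quantum correlation length and $\nu$ is the number of particles in a cube of side $\ell$. The ground state energy per particle is comparable to $-\e$.

We show that the implication in \cite[Theorem 2.1]{Ro21} holds \emph{if and only if} $\e\to0$ (Theorem \ref{thm:sharp}). For $d=3$,
\[
\e=\min\big\{\vep^{-2}N^{-2/3},\ \hbar^{-1/2}\vep^{-5/2}N^{-1}\big\}.
\]
If $\vep^2N=N^\theta$ and $\hbar=N^{-\beta}$, the range $\theta>\frac13$ of \cite{Ro21} is thus replaced by the exact range
\[
\theta>\min\Big\{\frac13,\frac{1+2\beta}{5}\Big\}.
\]
For $d=2$, the condition $\e\to0$ is equivalent to \eqref{eq:old}.

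When $\e\not\to0$, a vanishing modulated energy no longer means that the data are well prepared, since the negative correlation energy can hide a macroscopic velocity. The remedy is to subtract the ground state energy. We call the difference the \emph{excess}. We prove that vanishing initial excess implies the Euler limit whenever
\begin{equation}\label{eq:new}
\e\to0\qquad\text{or}\qquad(\e+\g(N))\,\nu^{-a}\to0,
\end{equation}
where $a>0$ is an absolute constant (Theorem \ref{thm:main}). For $d=3$ and $\beta<\frac13$, this covers the critical value $\theta=(1+2\beta)/5$ and an interval below it. For $d=2$ and $\beta<\frac12$, it covers $\theta=0$ and an interval of negative $\theta$, in which the coupling constant $1/(\vep^2N)$ tends to infinity. Remark \ref{rem:open} says what remains open.

\subsection{Comments on the proof}
As in \cite{GP,Ro21}, the time derivative of the modulated energy is essentially a stress. To bound it by the excess plus $O(\e)$, we split $V$ at the length $\ell$. Such Yukawa splittings appear in \cite{CLY}, and commutator estimates for truncated potentials appear in \cite{HRS}. We control the short-range part by the Poincar\'e inequality in cubes of side $\ell$, with projections used as in \cite{Pi}.

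Beyond the threshold an error $O(\e)$ is useless. The difficulty is a part of the stress which is linear, not quadratic, in the departure from the ground state. This part oscillates at the plasma frequency $1/\vep$ or faster. We show that it is a time derivative, up to terms controlled by the excess. To do so we complete a square in the Fourier modes of the density, in the spirit of \cite{BZ}, within sliding boxes as in \cite{CLY,LS}. We then use a truncated virial identity for each mode. The constant terms cancel because $\div u=0$. The truncations allow us to work with energy bounds alone, and no condensation is assumed.

\subsection{Organization of article}
Section \ref{sec:pres} states the results. Section \ref{sec:main} proves them, assuming two propositions on the regime of large $\nu$. These are proved in Section \ref{sec:bog}.

\section{Presentation of results}\label{sec:pres}
\subsection{Basic notation}
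We write $D_j\coloneqq-i\nabla_{x_j}$, $k^2\coloneqq|k|^2$, and $\mu(\phi)\coloneqq\int\phi\,d\mu$. The letters $c,C$ denote positive constants. In statements that involve a solution $u$ on $[0,T]$, they may depend on $T$ and $\|u\|_{L^\infty([0,T];W^{1,\infty})}$. Otherwise they are absolute. For a vector field $v$ and an even function $W$, set
\[
\Lc_vW(x,y)\coloneqq(v(x)-v(y))\cdot\nabla W(x-y).
\]

\subsection{Quantum setup}
As in \cite{Ro21}, we work with density matrices $R$ on $L^2((\T^d)^N)$ that commute with permutations and satisfy $\Tr(\sqrt R(1-\Delta)^2\sqrt R)<\infty$. We call them \emph{admissible}. The evolution is $R^t=e^{-itH/\hbar}R^0e^{itH/\hbar}$.

Diagonalizing $R^0=\sum_i\lambda_i|\Psi_i\rangle\langle\Psi_i|$, we represent the state by the $\ell^2$-valued wave function $\Psi=(\sqrt{\lambda_i}\Psi_i)_i$. It solves the Schr\"odinger equation and belongs to $C_tH^2\cap C^1_tL^2$. We write $\av{A}\coloneqq\re(\Psi,A\Psi)$, in the sense of quadratic forms. The density and currents are $\rho_N=|\Psi|^2$ and $J_{N,j}=\re(\Psi,\hbar D_j\Psi)_{\ell^2}$. Their $k$-particle marginals are $\rho_k$ and $J_{k,j}$, and we put $\rho=\rho_1$, $J=J_{1,1}$.

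For a bounded vector field $v$, the \emph{modulated energy} and the \emph{excess} are
\begin{gather*}
\G(R,v)\coloneqq\frac1N\sum_{j}\|(\hbar D_j-v(x_j))\Psi\|^2+\frac{\av{\Fr_N}}{\vep^2},\qquad \Fr_N\coloneqq\frac1{N^2}\sum_{j\ne l}V(x_j-x_l),\\
\X(R,v)\coloneqq\G(R,v)-\G_0,\qquad \G_0\coloneqq\frac2N\inf\operatorname{spec}H.
\end{gather*}
The constant trial function gives $\G_0\le0$, and Lemma \ref{lem:coer} gives $\X\ge0$. The functional of \cite{Ro21} contains a pressure corrector. After expanding it, that functional reads
\begin{equation}\label{eq:Gsharp}
\G^\sharp(R,u)=\G(R,u)-2\int p\,(\rho-1)+\vep^2\|\nabla p\|_{L^2}^2.
\end{equation}

\subsection{Main theorems}
\begin{thm}\label{thm:main}
There is an absolute constant $a>0$ with the following property. Let $d\in\{2,3\}$, and let $u\in L^\infty([0,T];W^{1,\infty}(\T^d))$ solve \eqref{eq:Eul}. Let $N\ge2$, $0<\hbar\le1$, $0<\vep\le10^{-2}$, and let $R^0$ be admissible. Then
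\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\X(R^t,u^t)\le C\Big(\X(R^0,u^0)+\mathsf r+\vep^{1/2}+N^{-1/6}\Big),\qquad \mathsf r\coloneqq\min\big\{\e,(\e+\g(N))\nu^{-a}\big\}.
\end{equation}
Consequently, if $\vep+\frac1N\to0$, $\X(R^0,u^0)\to0$, and \eqref{eq:new} holds, then for all $1\le j\le k$ and $t\in[0,T]$,
\begin{equation}\label{eq:conv}
\rho_k^t\rightharpoonup1\qquad\text{and}\qquad J^t_{k,j}\rightharpoonup u^t(x_j)
\end{equation}
in the weak-* topology of measures on $(\T^d)^k$.
\end{thm}

\begin{thm}\label{thm:sharp}
Let $d\in\{2,3\}$ and $0<\hbar\le1$.
\begin{enumerate}
\item[(i)] If $\vep+\frac1N$ is smaller than an absolute constant, then $-C\e\le\G_0\le-c\,\e$.
\item[(ii)] Fix a sequence of parameters with $\hbar+\vep+\frac1N\to0$. The implication
\[
\G^\sharp(R^0,u^0)\to0\quad\Longrightarrow\quad\eqref{eq:conv}
\]
holds for all Lipschitz solutions $u$ and all admissible data if and only if $\e\to0$.
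\end{enumerate}
\end{thm}

Data with vanishing excess exist for every initial velocity, with no restriction on $\vep$.

\begin{prop}\label{prop:data}
Let $u^0$ be Lipschitz and $0<\hbar\le1$. There is an admissible $R^0$ with $\X(R^0,u^0)\le C\hbar$. For large $N$, there is also an admissible pure state, given by a symmetric wave function, with $\X(R^0,u^0)\le C\hbar\log N$. The constant depends only on $\|\nabla u^0\|_{L^\infty}$.
\end{prop}

\begin{remark}
For $d=2$, either $\vep\ge N^{-1/3}$, and both $\e$ and the quotient in \eqref{eq:old} tend to zero, or $r\le N^{-1/6}$, and the two are comparable. Thus \eqref{eq:old}, including its logarithm, is optimal for the hypothesis $\G^\sharp\to0$.
\end{remark}

\begin{remark}
The counterexample for Theorem \ref{thm:sharp}(ii) is stationary, so convergence fails already at $t=0$. If $d=3$, $\nu\to\infty$ and $\G_0\to-\gamma<0$, it can be made to fail only later. Take a smooth local Euler solution $w$ with $\|w^0\|_{L^2}^2=\gamma$ and $\p_tw|_{t=0}\ne0$. Let $R^0$ be the average of the data of Proposition \ref{prop:data} for $w^0$ and $-w^0$. Then $\G^\sharp(R^0,0)\to0$ and $J^0\rightharpoonup0$. By Theorem \ref{thm:main} and linearity, $J^t\rightharpoonup\frac12(w^t-w^{-t})$, which is nonzero for small $t>0$.
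\end{remark}

\begin{remark}\label{rem:open}
We do not find the exact range for data with vanishing excess. Our exponent $a$ is small, and we have not optimized it. We expect that $\nu\to\infty$ alone suffices. For $\nu\to0$, we expect the rigidity of the crystal to destroy the Euler limit once $\vep^2N^{2/d}$ stays bounded. Neither statement is proved here. For $d=2$ and bounded $\nu$, we also do not remove the logarithm as \cite{RS} does for classical particles.
\end{remark}

\section{Main proof}\label{sec:main}
\subsection{Time derivative}
Let $u$ be as in Theorem \ref{thm:main}, with $p$ of mean zero. Since $-\Delta p=\operatorname{tr}((\nabla u)^2)$ is bounded, we have $\nabla^2p\in L^\infty_tL^{2d}$. Hence $\nabla p$ and $\p_tu$ are bounded. The identity $-\Delta\p_tp=2\div(\p_tu\cdot\nabla u)$ then gives $\nabla\p_tp\in L^\infty_tL^{2d}$.

Let $v$ and $\bar p$ be the spatial mollifications of $u$ and $p$ at scale $\delta\coloneqq\ell^{1/2}$. Then $\div v=0$, $\|v\|_{W^{1,\infty}}\le C$, and
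\begin{equation}\label{eq:moll}
\|v-u\|_{L^\infty}+\|\p_tv+v\cdot\nabla v+\nabla\bar p\|_{L^\infty}\le C\delta,\qquad \|\nabla^2v\|_{L^\infty}+\|\p_t\nabla v\|_{L^\infty}\le C\delta^{-1}.
\end{equation}
Let $\sigma$ be the symmetric part of $\nabla v$. It is traceless. Define the \emph{stress}
\[
\mathsf S\coloneqq-\frac2N\sum_j\big\langle(\hbar D_j-v(x_j))\cdot\sigma(x_j)(\hbar D_j-v(x_j))\big\rangle+\frac1{\vep^2N^2}\sum_{j\ne l}\av{\Lc_vV(x_j,x_l)}.
\]

Let $\mathcal V$ be the potential term of $H$. For a smooth vector field $\mathbf Y$ on $(\T^d)^N$, we have the momentum identity
\begin{equation}\label{eq:mom}
\frac d{dt}\av{\mathbf Y\cdot\hbar D}=\hbar^2\sum_{\alpha,\beta=1}^{dN}\av{D_\alpha(\p_\alpha\mathbf Y_\beta)D_\beta}-\frac{\hbar^2}4\av{\Delta\div\mathbf Y}-\av{\mathbf Y\cdot\nabla\mathcal V}.
\end{equation}
Indeed, with $A=\frac\hbar2(\mathbf Y\cdot D+D\cdot\mathbf Y)$, the left side is $2\re(-i\hbar^{-1}H\Psi,A\Psi)$. Both sides are continuous quadratic forms on $H^2$, by Hardy's inequality when $d=3$ and Sobolev's when $d=2$. They agree on smooth functions by integration by parts.

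\begin{prop}[cf.\ \cite{GP,Ro21}]\label{prop:td}
For almost every $t$,
\[
\frac d{dt}\X(R^t,v^t)=\mathsf S-2\int(\p_tv+v\cdot\nabla v)\cdot(J-\rho v).
\]
\end{prop}
\begin{proof}
We have $\G=\frac2N\av H-2\int v\cdot J+\int|v|^2\rho$, and $\av H$ is conserved. Differentiate the last term using $\p_t\rho+\div J=0$. Differentiate the middle term using \eqref{eq:mom} with $\mathbf Y=(v(x_j))_j$, for which $\div\mathbf Y=0$. In the term containing $\sigma$, write $\hbar D_j=(\hbar D_j-v)+v$ and use $2\sigma v=v\cdot\nabla v+\frac12\nabla|v|^2$. The terms containing $\nabla|v|^2$ cancel, and the stated identity remains.
\end{proof}

\subsection{Functional inequalities}
We quote the following classical estimates from \cite[Section 3]{Ro23}. They are recorded in this form, for general backgrounds, in \cite[Remark 1.1, Propositions 3.2 and 3.3]{Ro21}.

\begin{prop}\label{prop:class}
There is a constant $C_0$ such that $\Fr_N^+\coloneqq\Fr_N+C_0\g(N)N^{-2/d}\ge0$ for every configuration of distinct points. With $\mu_N=\frac1N\sum_j\delta_{x_j}$, every Lipschitz function $\phi$ and Lipschitz vector field $w$ satisfy
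\begin{gather}
|(\mu_N-1)(\phi)|\le C\|\nabla\phi\|_{L^\infty}N^{-1/d}+C\|\nabla\phi\|_{L^2}(\Fr_N^+)^{1/2},\label{eq:ccoer}\\
\Big|\iint_{x\ne y}\Lc_wV\,d(\mu_N-1)^{\otimes2}\Big|\le C\|\nabla w\|_{L^\infty}\Fr_N^+.\label{eq:ccomm}
\end{gather}
\end{prop}

The excess is coercive however large $|\G_0|$ may be.

\begin{lemma}\label{lem:coer}
For bounded vector fields $w,w'$ and $\phi\in W^{1,2d}(\T^d)$,
\begin{gather}
\|J_{N,1}-w(x_1)\rho_N\|_{L^1}^2\le\X(R,w),\qquad |\X(R,w)^{1/2}-\X(R,w')^{1/2}|\le\|w-w'\|_{L^\infty},\label{eq:Jcoer}\\
\av{|(\mu_N-1)(\phi)|}\le C\|\nabla\phi\|_{L^{2d}}\big(\vep\X(R,w)^{1/2}+N^{-1/6}\big).\label{eq:rcoer}
\end{gather}
\end{lemma}
\begin{proof}
Apply Cauchy--Schwarz to $(\Psi,(\hbar D_j-w)\Psi)_{\ell^2}$ and separate real and imaginary parts. This gives, pointwise,
\begin{equation}\label{eq:dia}
|(\hbar D_j-w(x_j))\Psi|^2\ge\hbar^2|\nabla_j|\Psi||^2+|J_{N,j}-w(x_j)\rho_N|^2/\rho_N.
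\end{equation}
The energy of $|\Psi|$ is at least the ground state energy, so the first bound in \eqref{eq:Jcoer} follows. The second follows from it and the identity
\[
\X(R,w')=\X(R,w)-2\int(w'-w)\cdot(J-\rho w)+\int|w'-w|^2\rho.
\]
For \eqref{eq:rcoer}, mollify $\phi$ at scale $N^{-1/d}$. This changes $\phi$ by at most $CN^{-1/(2d)}\|\nabla\phi\|_{L^{2d}}$, and the new gradient is bounded by $CN^{1/(2d)}\|\nabla\phi\|_{L^{2d}}$. Now use \eqref{eq:ccoer} and $\av{\Fr_N}\le\vep^2\G\le\vep^2\X$.
\end{proof}

\subsection{A quantum commutator estimate}\label{ssec:q}
In this subsection and in Section \ref{sec:bog}, we assume $\nu\ge1$ and measure lengths in units of $\ell$. The torus becomes $\La=\R^d/L\Z^d$ with $L=1/\ell\ge10$, so that $N=\nu|\La|$. We keep the names $x_j,D_j,\Psi$ for the rescaled objects, and $V$ for the Green function of $\La$. We write $v$ for $\ell^{-1}v(\ell\,\cdot)$, so that $\nabla v$ keeps its size and $\|\nabla^2v\|_{L^\infty}\le C\ell^{1/2}$. Put
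\[
\mu\coloneqq\sum_j\delta_{x_j},\qquad\xi\coloneqq\nu^{-1/2}(\mu-\nu\,dx),\qquad[W]\coloneqq\iint_{x\ne y}W\,d\xi\,d\xi,\qquad\{W\}\coloneqq\iint W\,d\xi\,d\xi.
\]
Here $W$ is a symmetric kernel, and an even function $W$ stands for the kernel $W(x-y)$. For a bounded even function, $\{W\}=[W]+|\La|W(0)$.

The Schr\"odinger equation becomes $i\vep\p_t\Psi=\frac12(\sum_j|D_j|^2+[V])\Psi$. With $\Pi_j\coloneqq D_j-\vep v(x_j)$, set
\[
\mathcal K\coloneqq\sum_j\|\Pi_j\Psi\|^2,\qquad\mathcal G\coloneqq\mathcal K+\av{[V]},\qquad\mathcal S\coloneqq-2\sum_j\av{\Pi_j\cdot\sigma(x_j)\Pi_j}+\av{[\Lc_vV]}.
\]
Let $\mathcal G_0$ be the bottom of the spectrum of $\sum_j|D_j|^2+[V]$, and let $\mathcal X\coloneqq\mathcal G-\mathcal G_0$. The marginals of $V$ and $\Lc_vV$ vanish, and therefore
\begin{equation}\label{eq:dict}
(\G,\G_0,\X,\mathsf S)=\frac{\e_0}{|\La|}(\mathcal G,\mathcal G_0,\mathcal X,\mathcal S),\qquad\e_0\coloneqq\frac\hbar{\vep\nu},\qquad\e=\g\,\e_0,
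\end{equation}
where $\g\coloneqq\g(L)$. Errors will be measured against
\[
\A\coloneqq\mathcal X+\g|\La|,
\]
which corresponds to $\X+\e$ under \eqref{eq:dict}. Note that $\mathcal G\le\A$.

We use Fourier series $W(x)=|\La|^{-1}\sum_k\hat W(k)e^{ik\cdot x}$, with $k\in\frac{2\pi}L\Z^d$. For $s>0$, define
\[
\hat Y_s(k)=\frac1{k^2+s^{-2}},\qquad\hat U_s(k)=\frac{\indic_{k\ne0}}{k^2(1+s^2k^2)}.
\]
The Yukawa potential $Y_s$ is positive, and $U_s$ is continuous with $\{U_s\}\ge0$. Since $V=Y_s+U_s-s^2/|\La|$,
\begin{equation}\label{eq:split}
[V]=[Y_s]+\{U_s\}-|\La|U_s(0)+s^2.
\end{equation}
For $p\in\{2,\infty\}$, let $|W|_p$ be the infimum of $\int_\La\|\bar W\|_{L^p(B(z,4))}\,dz$ over even functions $\bar W$ with $|W(x,y)|\le\bar W(x-y)$ everywhere. For $p=\infty$ we use the pointwise supremum. By scaling, $|Y_s|_2\le Cs^{1/2}$ for $s\le1$.

\begin{lemma}\label{lem:cube}
Let $\A_0\coloneqq\mathcal K+\av{\{U_1\}}+|\La|$. With an absolute constant $C$, every symmetric Borel kernel satisfies
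\[
|\av{[W]}|\le C|W|_\infty\A_0,\qquad\text{and}\qquad\av{[W]}\ge-C|W|_2\A_0\quad\text{if }W\ge0.
\]
\end{lemma}
\begin{proof}
Let $\psi=|\Psi|$. By \eqref{eq:dia}, $\sum_j\|\nabla_j\psi\|^2\le\mathcal K$. Tile $\La$ by cubes $Q$ of side $L/\lceil L\rceil$, and put $\mathcal D=\sum_Q\av{\xi(\indic_Q)^2}$. We first prove both bounds with $\mathcal K+\mathcal D+|\La|$ in place of $\A_0$.

\emph{Step 1: reduction to two cubes.} Split $W$ into its restrictions to $(Q\times Q')\cup(Q'\times Q)$, over unordered pairs of cubes. Fix one piece, still denoted $W$, and let $\kappa_p=\|\bar W\|_{L^p(Q-Q')}$. The sum of $\kappa_p$ over $Q'$ is at most a constant times the integral that defines $|W|_p$.

Fix also a cell $Q_1\times\dots\times Q_N$ of configuration space. In Steps 1 and 2, all norms of $\psi$ and integrals against $\psi^2$ are over this cell, and particle indices run over those $j$ with $Q_j\in\{Q,Q'\}$. Let $n$ be their number, and let $\bar\delta_j$ be the uniform probability measure on $Q_j$. Set
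\[
\omega=\sum_j\bar\delta_j-\nu\indic_{Q\cup Q'},\qquad\mathsf k=\sum_j\|\nabla_j\psi\|^2,\qquad\Theta=\nu\mathsf k+(\nu+|\omega|^2)\|\psi\|^2,
\]
where $|\omega|$ is the total variation. We have $|\omega|^2\le2\nu(\xi(\indic_Q)^2+\xi(\indic_{Q'})^2)$. It thus suffices to bound $\nu\int[W]\psi^2$ in absolute value by $C\kappa_\infty\Theta$, and from below by $-C\kappa_2\Theta$ when $W\ge0$.

If $n\ge4\nu$, then $|\omega|\ge n/2$. In this case $\nu|[W]|\le C\kappa_\infty n^2$, and $\nu[W]\ge-C\kappa_2\nu n$ if $W\ge0$. Both bounds follow.

\emph{Step 2: the case $n<4\nu$.} We show that $|\nu\int[W]\psi^2|\le C\kappa_2\Theta$. Put $\xi_j=\delta_{x_j}-\bar\delta_j$, and regard $W$ as a bilinear form on measures. Then
\[
\nu[W]=\sum_{j\ne l}W(\xi_j,\xi_l)+2\sum_jW(\xi_j,\omega-\bar\delta_j)+W(\omega,\omega)-\sum_jW(\bar\delta_j,\bar\delta_j).
\]
The last two terms are at most $C\kappa_2(|\omega|^2+n)$.

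Let $\Pj_j$ be the averaging in $x_j$ over $Q_j$, and let $\Pj_j^\perp=1-\Pj_j$. The Poincar\'e inequality gives $\|\Pj_j^\perp\psi\|\le C\|\nabla_j\psi\|$. The function $W(\xi_j,\omega-\bar\delta_j)$ of $x_j$ has mean zero and is bounded by $C\kappa_2(|\omega|+1)$. So the second sum contributes at most
\[
C\kappa_2(|\omega|+1)\sum_j\|\Pj_j^\perp\psi\|\|\psi\|\le C\kappa_2(|\omega|+1)\sqrt{n\mathsf k}\,\|\psi\|\le C\kappa_2\Theta.
\]

The function $g_{jl}=W(\xi_j,\xi_l)$ has mean zero in each variable. Its $L^2$ norm in either variable is at most $C\kappa_2$, uniformly in the other. Insert $(\Pj_j+\Pj_j^\perp)(\Pj_l+\Pj_l^\perp)$ on both sides of $(\psi,g_{jl}\psi)$. Terms with $\Pj_j$ on both sides, or $\Pj_l$ on both sides, vanish. By H\"older and the Sobolev--Poincar\'e inequality for $L^4$,
\[
\int|g_{jl}||\Pj_j^\perp\phi|^2\le C\kappa_2\|\nabla_j\phi\|^2.
\]
Hence each term with a factor $\Pj^\perp$ on both sides is at most $C\kappa_2(\|\nabla_j\psi\|^2+\|\nabla_l\psi\|^2)$. These terms sum to at most $C\kappa_2n\mathsf k$.

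What remains is $2\sum_j(\Pj_j^\perp\psi,\sum_{l\ne j}\phi_{jl})$, where $\phi_{jl}=g_{jl}\Pj_l\Pj_j\psi=\Pj_l^\perp\phi_{jl}$. We have $\|\phi_{jl}\|\le C\kappa_2\|\psi\|$. For distinct $i,j,l$,
\[
|(\phi_{jl},\phi_{ji})|=|(\Pj_i^\perp\phi_{jl},\Pj_l^\perp\phi_{ji})|\le C\kappa_2^2\|\nabla_i\psi\|\|\nabla_l\psi\|.
\]
Thus $\|\sum_l\phi_{jl}\|^2\le C\kappa_2^2n(\|\psi\|^2+\mathsf k)$, and the remaining term is at most $C\kappa_2n(\|\psi\|^2+\mathsf k)\le C\kappa_2\Theta$.

\emph{Step 3: removal of $\mathcal D$.} Average the bounds just proved over translations of the tiling. Then $\mathcal D$ becomes $\av{\{\Upsilon\}}$, where $\Upsilon=|Q|^{-1}\indic_Q*\indic_{-Q}$ is Lipschitz and supported in $[-1,1]^d$. Its mollification at scale $\epsilon$ satisfies $|\Upsilon-\Upsilon_\epsilon|_\infty\le C\epsilon$, and $|\hat\Upsilon_\epsilon(k)|\le C_\epsilon\hat U_1(k)$ for $k\ne0$. The first bound, applied to $\Upsilon-\Upsilon_\epsilon$, gives
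\[
\mathcal D\le C_\epsilon\av{\{U_1\}}+C\epsilon(\mathcal K+\mathcal D+|\La|).
\]
Since $\mathcal D$ is finite, a small fixed $\epsilon$ gives $\mathcal D\le C\A_0$.
\end{proof}

\begin{prop}\label{prop:qcomm}
We have $\A_0\le C\A$, $\mathcal G_0\ge-C\g|\La|$, and $|\mathcal S|\le C\A$. Moreover,
\begin{align}
|\av{[\Lc_vY_{s/2}]}|&\le C\av{[Y_s]}+Cs^{1/2}\A&&(0<s\le1),\label{eq:UV}\\
|[\Lc_vU_s]|&\le C(\|\nabla v\|_{L^\infty}+s\|\nabla^2v\|_{L^\infty})\{U_s\}&&(s>0).\label{eq:IR}
\end{align}
\end{prop}
\begin{proof}
By Lemma \ref{lem:cube}, there is an absolute $s_0\le1$ with $\av{[Y_{s_0}]}\ge-\frac12\A_0$. Also $\{U_{s_0}\}\ge\{U_1\}$ and $U_{s_0}(0)\le C\g$. So \eqref{eq:split} gives
\[
\tfrac12\A_0\le\mathcal G+C\g|\La|,\qquad\av{[Y_{s_0}]}\le\mathcal G+C\g|\La|.
\]
The first two claims follow, the second by taking $v=0$ and the ground state.

On $\R^d$, the Yukawa potentials satisfy $|x||\nabla Y_{s/2}(x)|\le CY_s(x)$. After periodization, $|\Lc_vY_{s/2}|\le C_1Y_s$. Applying Lemma \ref{lem:cube} to the nonnegative kernels $C_1Y_s\pm\Lc_vY_{s/2}$ gives \eqref{eq:UV}.

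The kernel $\Lc_vU_s$ is continuous and vanishes on the diagonal. In proving \eqref{eq:IR}, we may therefore replace $\xi$ by a smooth function of mean zero. With $h=U_s*\xi$, we have $\xi=-\Delta h+s^2\Delta^2h$ and $\{U_s\}=\int|\nabla h|^2+s^2|\Delta h|^2$. Since $\div v=0$, integration by parts gives
\[
\{\Lc_vU_s\}=2\int(v\cdot\nabla h)\xi=2\int\nabla h\cdot\sigma\nabla h+2s^2\int(\Delta v\cdot\nabla h+2\sigma:\nabla^2h)\Delta h,
\]
which implies \eqref{eq:IR}. Finally, write $\Lc_vV=\Lc_vY_{s_0/2}+\Lc_vU_{s_0/2}$ and use $\{U_{s_0/2}\}\le C\{U_1\}$ to get $|\mathcal S|\le C\A$.
\end{proof}

\subsection{Gronwall argument}
We return to the original variables and abbreviate $\X=\X(R^t,v^t)$. In all regimes,
\begin{equation}\label{eq:crude}
|\mathsf S|\le C(\X+\e),\qquad\G_0\ge-C\e.
\end{equation}
This follows from Proposition \ref{prop:class} if $\nu\le1$, and from Proposition \ref{prop:qcomm} and \eqref{eq:dict} if $\nu\ge1$. To pass the threshold we need more.

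\begin{prop}\label{prop:corr}
There are absolute constants $a\in(0,\frac18]$ and $\nu_0$ such that, if $\nu\ge\nu_0$ and $\e_0\ge\nu^{-1/8}$, then there is an absolutely continuous function $\mathsf C$ on $[0,T]$ with
\[
|\mathsf C|\le C\nu^{-a}(\X+\e),\qquad\Big|\mathsf S+\frac{d\mathsf C}{dt}\Big|\le C(\X+\nu^{-a}\e).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\nu_1\ge\nu_0$ so large that $C\nu_1^{-a}\le\frac14$ in Proposition \ref{prop:corr}. If $\nu\le\nu_1$ or $\e_0<\nu^{-1/8}$, then $\e\le C\mathsf r$. In that case we take $\mathsf C=0$ and use \eqref{eq:crude}. Otherwise we take $\mathsf C$ from Proposition \ref{prop:corr}. In both cases,
\[
|\mathsf C|\le\tfrac14\X+C\mathsf r,\qquad|\mathsf S+\dot{\mathsf C}|\le C(\X+\mathsf r).
\]
The continuity equation and $\div v=0$ give
\[
\int\nabla\bar p\cdot(J-\rho v)=\frac d{dt}\int\bar p\,(\rho-1)-\int(\p_t\bar p+v\cdot\nabla\bar p)(\rho-1).
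\]
The gradients of $\bar p$ and $\p_t\bar p+v\cdot\nabla\bar p$ are bounded in $L^{2d}$. Let $\mathsf Z=\X+\mathsf C-2\int\bar p\,(\rho-1)$ and $\eta=\mathsf r+\vep^{1/2}+N^{-1/6}$, and note that $\delta^2\le\vep^{1/2}$. By Proposition \ref{prop:td}, \eqref{eq:moll} and Lemma \ref{lem:coer},
\[
|\mathsf Z-\X|\le\tfrac12\X+C\eta,\qquad\dot{\mathsf Z}\le C\big(\X+\mathsf r+(\delta+\vep)\X^{1/2}+N^{-1/6}\big)\le C(\X+\eta).
\]
Gronwall's lemma gives \eqref{eq:main} with $v$ in place of $u$. By \eqref{eq:Jcoer} and \eqref{eq:moll}, we may pass from $v$ to $u$.

If the right side of \eqref{eq:main} tends to zero, then \eqref{eq:rcoer} shows that $\mu_N(\phi)\to\int\phi$ in probability for smooth $\phi$. By exchangeability,
\[
\int\phi_1\otimes\dots\otimes\phi_k\,d\rho_k=\Big\langle\prod_i\mu_N(\phi_i)\Big\rangle+O(1/N),
\]
so $\rho_k\rightharpoonup1$. By \eqref{eq:Jcoer}, $J_{k,j}-u(x_j)\rho_k\to0$ in $L^1$. This proves \eqref{eq:conv}.
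\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
The lower bound in (i) is in \eqref{eq:crude}. Proposition \ref{prop:upper} below gives absolute constants $\nu_*,L_*$ such that $\G_0\le-c\,\e$ whenever $\nu\ge\nu_*$ and $1/\ell\ge L_*$. It does not require $\hbar\le1$. If $\nu<\nu_*$, increase $\hbar$ until $\nu=\nu_*$. This can only increase $\G_0$. It changes $\e$ by a bounded factor, and the new value $1/\ell=(N/\nu_*)^{1/d}$ is large. This proves (i).

Suppose $\e\to0$. At time zero, \eqref{eq:Gsharp}, \eqref{eq:rcoer} and (i) give
\[
\X(R^0,u^0)\le\G^\sharp(R^0,u^0)+C\big(\e+\vep\X(R^0,u^0)^{1/2}+N^{-1/6}\big).
\]
So $\G^\sharp\to0$ implies $\X\to0$, and Theorem \ref{thm:main} applies.

Suppose $\e\not\to0$. Along a subsequence, $|\G_0|\ge c$. Let $\Phi$ be the normalized positive ground state of $H$. It is unique by the Perron--Frobenius theorem, and is therefore symmetric and translation invariant. Choose $b\in2\pi\hbar\Z^d$ with $|\G_0|^{1/2}\le|b|\le|\G_0|^{1/2}+2\pi\hbar$, and set
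\[
\Phi_b=e^{ib\cdot\sum_jx_j/\hbar}\Phi,\qquad R^0=(1-\lambda)|\Phi\rangle\langle\Phi|+\lambda|\Phi_b\rangle\langle\Phi_b|,\qquad\lambda=|\G_0|/|b|^2.
\]
For $u=0$ we have $\G^\sharp(R^0,0)=\G_0+\lambda|b|^2=0$. The state is stationary, and $J^t\equiv\lambda b$, with $|\lambda b|=|\G_0|/|b|$ bounded below. Hence \eqref{eq:conv} fails. \qed

\subsection{Proof of Proposition \ref{prop:data}}
For a smooth Hilbert-space-valued function $F$ with $\|\Phi F\|=1$, the equation for $\Phi$ gives the ground state representation
\begin{equation}\label{eq:gsr}
\X(\Phi F,u^0)=\frac1N\sum_j\int\Phi^2\,|(\hbar D_j-u^0(x_j))F|^2.
\end{equation}
The one-particle marginal of $\Phi^2$ is $1$. Take $\eta\in C_c^\infty(B(0,\frac14))$ with $\|\eta\|_{L^2}=1$. Define $\varphi:\T^d\to L^2(\T^d)$ by the wave packets
\[
\varphi(x)(z)=\hbar^{-d/4}\eta\big((x-z)/\sqrt\hbar\big)e^{iu^0(z)\cdot(x-z)/\hbar}.
\]
Then $|\varphi(x)|=1$ and $|(\hbar D-u^0(x))\varphi(x)|^2\le C\hbar$. The choice $F=\bigotimes_j\varphi(x_j)$ gives the first claim.

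For the second, let $g=\sum_i\gamma_i\varphi_i$, where the $\varphi_i$ are the coordinates of $\varphi$ in an orthonormal basis and the $\gamma_i$ are independent standard complex Gaussians. Then $g$ is almost surely smooth, and $g(x)$ is a standard complex Gaussian. The vector $(\hbar D-u^0)g(x)$ is jointly Gaussian with $g(x)$, so its conditional second moment given $g(x)$ is at most $C\hbar(1+|g(x)|^2)$.

Set $\phi=g(|g|^2+N^{-2})^{-1/2}$. Then $|\phi|\le1$ and $|(\hbar D-u^0)\phi|^2\le4|(\hbar D-u^0)g|^2/(|g|^2+N^{-2})$. Since $\mathbb E(|g|^2+N^{-2})^{-1}\le C\log N$, some realization satisfies
\[
\int|(\hbar D-u^0)\phi|^2\le C\hbar\log N,\qquad\int(1-|\phi|^2)\le CN^{-2}\log N.
\]
For large $N$, we have $\int\Phi^2\prod_j|\phi(x_j)|^2\ge1-N\int(1-|\phi|^2)\ge\frac12$. Apply \eqref{eq:gsr} with $F$ proportional to $\prod_j\phi(x_j)$. \qed

\section{The correlation energy and the corrector}\label{sec:bog}
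We use the units of Section \ref{ssec:q}. Let $K\ge2$ be an integer, and suppose that
\begin{equation}\label{eq:par}
P=K^{n_1},\qquad M=P^{n_2},\qquad\nu\ge M^{n_3},\qquad L\ge M^2.
\end{equation}
Below, exponents written $O(1)$ are absolute and independent of $n_1,n_2,n_3$, and only finitely many occur. We can therefore fix absolute integers $n_1,n_2,n_3\ge10$ such that each of the quantities
\[
K^{O(1)}P^{-1},\qquad P^{O(1)}M^{-1},\qquad M^{O(1)}\nu^{-1/8}
\]
that appears is at most $K^{-1/2}$. A quantity is \emph{negligible} if it is $O(K^{-1/2}\A)$.

Let $\vartheta$ be a smooth radial cutoff with values in $[0,1]$, equal to $1$ on $B(0,\frac12)$ and supported in $B(0,1)$. For $k\in\R^d\setminus\{0\}$, define $m$ and $f\ge0$ by
\[
m(k)\coloneqq(\hat Y_K-\hat Y_{1/K})(k)\,\vartheta(k/P),\qquad k^2(f+f^2)=m.
\]
The formula for $m$ extends to $k=0$. We have $m\le\min\{K^2,k^{-2}\}$, $k^2f\le K^2$ and $|k|f\le K$. Put
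\[
\mathsf c\coloneqq U_K(0)+(2\pi)^{-d}\int_{\R^d}k^2f^2\,dk.
\]
The integrand equals $m+\frac12k^2-\frac12|k|\sqrt{k^2+4m}$. It is supported in $B(0,P)$ and has Lipschitz constant at most $CP^{O(1)}$. Its Riemann sums with mesh $2\pi/M$ or $2\pi/L$, with $k=0$ omitted, thus differ from the integral by $O(K^{-1/2})$.

\subsection{Upper bound for the ground state energy}
We use a Bogoliubov trial state, as in \cite{So}.

\begin{prop}\label{prop:upper}
Under \eqref{eq:par}, $\mathcal G_0\le-(\mathsf c-CK^{-1/2}\g)|\La|$. In particular, $\mathcal G_0\le-c\,\g|\La|$ whenever $\nu$ and $L$ exceed absolute constants.
\end{prop}
\begin{proof}
For $k\in\frac{2\pi}L\Z^d\setminus\{0\}$, let
\[
\tilde f=\min\{f,K^2\},\qquad S=\frac1{1+2\tilde f},\qquad\gamma=\tilde f^2S,\qquad\alpha=-\tilde f(1+\tilde f)S.
\]
Then $\alpha^2=\gamma(1+\gamma)$ and $2(\gamma+\alpha)=S-1$. Both $\gamma$ and $|\alpha|$ are at most $\tilde f$, and so vanish for $|k|>P$. In the bosonic Fock space, take the product of a coherent state with $N_0=(1-\nu^{-1/4})N$ particles in the zero mode and the quasi-free state with expectations $\gamma_k$ for $a_k^*a_k$ and $\alpha_k$ for $a_ka_{-k}$. By Wick's rule, the expectation of $\sum_j|D_j|^2+\nu^{-1}\sum_{j\ne l}V(x_j-x_l)$ is
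\begin{align*}
\mathcal E&=\sum_{k\neq0}\Big(k^2\gamma+\frac{N_0}N\hat V(S-1)\Big)+\frac1N\sum_{k\ne k'}\hat V(k-k')(\gamma_k\gamma_{k'}+\alpha_k\alpha_{k'})\\
&\le\sum_{k\neq0}\big(k^2\gamma+\hat V(S-1)\big)+CP^{O(1)}\nu^{-1/4}\g|\La|.
\end{align*}
Here we used $\sum_{0<|k|\le2P}k^{-2}\le CP\g|\La|$.

Since $S\le1$ and $\hat V\ge m+\hat U_K$, each summand is at most $k^2\gamma+m(S-1)-\hat U_K+\hat U_KS$. If $f\le K^2$, then $k^2\gamma+m(S-1)=-k^2f^2$. If $f>K^2$, then $|k|<1/K$ and
\[
k^2\gamma+m(S-1)\le-k^2f^2+mS\le-k^2f^2+\tfrac12.
\]
For $|k|\le1$ we have $m\ge c\min\{K^2,k^{-2}\}$, whence $S\le C\max\{K^{-2},k^2\}$. It follows that $\hat U_KS\le CK^{-2}\min\{k^{-2},k^{-4}\}$ for all $k\ne0$. Summing over $k$ gives $\mathcal E\le-(\mathsf c-CK^{-1/2}\g)|\La|$.

It remains to fix the particle number. Let $E(n)$ be the ground state energy of the same operator on $L^2(\La^n)$, with $\nu$ held fixed. Adding a particle with constant wave function does not change the energy, so $E$ is nonincreasing and nonpositive. For $n>N$, the bound $\Fr_n^+\ge0$ rescales to $E(n)\ge-C\nu^{1/3}\g|\La|(n/N)^2$.

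In the trial state, the particle number $\mathcal N$ has mean at most $(1-\frac12\nu^{-1/4})N$ and variance at most $2N$. On the event $\mathcal N>N$, it exceeds its mean by at least $\frac12\nu^{-1/4}\mathcal N$. The expectation of $(\mathcal N/N)^2\indic_{\mathcal N>N}$ is therefore at most $8\nu^{1/2}/N\le8\nu^{-1/2}$. Thus $\mathcal E\ge E(N)-C\nu^{-1/6}\g|\La|$, and $E(N)=\mathcal G_0$.

Finally, $\mathsf c\ge c\,\g$ uniformly in $K$. Indeed, $f\ge c$ for $1\le|k|\le2$, and $U_K(0)\ge c\log(L/K)$ when $d=2$. The last assertion follows by fixing $K$ large.
\end{proof}

\subsection{Local Fourier modes}
From now on we assume the hypotheses of Proposition \ref{prop:corr}. We take $K=\lfloor\nu^{2a}\rfloor$, where $a=1/(2n_1n_2n_3)$. The condition $\e_0\ge\nu^{-1/8}$ means $\vep/\hbar\le\nu^{-7/8}$. Since $\hbar\le1$, it gives $L\ge\nu^{7/16}$, so \eqref{eq:par} holds. With \eqref{eq:moll} and Proposition \ref{prop:qcomm}, it also gives
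\begin{equation}\label{eq:slow}
\vep+\|\vep v\|_{L^\infty}+\vep\|\p_t\sigma\|_{L^\infty}\le C\nu^{-7/16},\qquad\|\nabla^2v\|_{L^\infty}\le CM^{-2},\qquad\sum_j\|D_j\Psi\|^2\le C\nu^{1/8}\A.
\end{equation}

Fix an even real $\chi_0\in C_c^\infty((-\frac14,\frac14)^d)$ with $\int\chi_0^2=1$. For $z\in\La$, let $\square$ be the cube of side $M$ centered at $z$, and let $\chi(x)=\chi_0((x-z)/M)$. The functions
\[
h_k(x)=M^{-d/2}\big(\cos k\cdot(x-z)+\sin k\cdot(x-z)\big),\qquad k\in\tfrac{2\pi}M\Z^d,
\]
form an orthonormal basis of $L^2(\square)$. They satisfy $\nabla h_k=kh_{-k}$ and $\int\chi^2h_k^2=1$. Define
\[
\phi=\phi_{z,k}\coloneqq\chi h_k,\qquad q=q_{z,k}\coloneqq\xi(\phi).
\]
We usually suppress $z$ and $k$. Unless stated otherwise, $\sum_k$ runs over $0<|k|\le P$ in this lattice. For an operator depending on $z$, we write $\ol A\coloneqq M^{-d}\int_\La\av{A_z}\,dz$. By cubic symmetry and $\operatorname{tr}\sigma=0$,
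\begin{equation}\label{eq:cubic}
\sum_k(k\cdot\sigma(z)k)\,\omega(|k|)=0\qquad\text{for every function }\omega.
\end{equation}

We need two second-moment bounds. If the bounded functions $g_z$ are supported in $z+[-M,M]^d$, and $\varphi\in C_c^\infty((-\frac12,\frac12)^d)$ is fixed, then
\begin{equation}\label{eq:second}
\ol{\xi(g_z)^2}\le CM^d\sup_z\|g_z\|_{\infty}^2\,\A,\qquad\ol{\sum_k\xi\big(\varphi(\tfrac{\cdot-z}M)h_k\big)^2}\le C_\varphi P^4\A.
\end{equation}
For the first, apply Lemma \ref{lem:cube} to the kernel $M^{-d}\int g_z(x)g_z(y)\,dz$. Its diagonal contributes at most $C|\La|\sup_z\|g_z\|_\infty^2$. For the second, Plancherel's theorem bounds the left side by $\av{\{W\}}$, where
\[
\hat W(k')=C\sum_k|\hat\varphi(M(k'-k))|^2\le C_\varphi P^4\hat U_1(k')\qquad(k'\ne0).
\]

Call a family $E=(E_{z,k})$ of functions on configuration space \emph{moderate} if $\ol{\sum_kE^2}\le CP^{O(1)}\A$. Call it \emph{small} if
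\[
\ol{\sum_kE^2}\le C\big(P^{O(1)}M^{-2}+M^{O(1)}\nu^{-1/4}\big)\A.
\]
For families of numbers, write $y\approx y'$ if
\[
M^{-d}\int_\La\sum_k|y_{z,k}-y'_{z,k}|\,dz\le C\big(P^{O(1)}M^{-1}+M^{O(1)}\nu^{-1/8}\big)\A.
\]
This relation is preserved under multiplication by factors of size $P^{O(1)}$. If $E$ is small and $E'$ is moderate, then $\av{|EE'|}\approx0$.

The families $1$ and $q$ are moderate. A derivative falling on $\chi$ gains a factor $1/M$, and $\nu^{-1}\mu(g)=\int g+\nu^{-1/2}\xi(g)$. So \eqref{eq:second} shows that the following families are small, where $\mathsf a$ is either $I$ or $\sigma(z)$:
\begin{gather}
\frac{\xi(\div(\chi\mathsf a\nabla h_k))+(k\cdot\mathsf ak)q}{|k|},\qquad\frac{\nu^{-1}\mu(\chi\mathsf a\nabla h_k\cdot\nabla\phi)-k\cdot\mathsf ak}{|k|},\qquad\frac qM,\label{eq:small1}\\
\xi(\Delta\phi)+k^2q,\qquad\xi(\Delta^2\phi)-k^4q,\qquad\nu^{-1}\mu(|\nabla\phi|^2)-k^2,\qquad\nu^{-1}\mu(\nabla\phi\cdot\nabla\Delta\phi)+k^4.\label{eq:small2}
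\end{gather}

We truncate the amplitudes by means of
\[
\tau(q)\coloneqq\frac q{\sqrt{1+q^2/M^2}},\qquad\ta(q)\coloneqq q(q-\tau(q))\ge c\,q^2\min\{1,q^2/M^2\}.
\]
Then $|\tau|\le\min\{|q|,M\}$, $0<\tau'\le1$, and $|\tau^{(i)}|\le C_iM^{1-i}$. Also $1-\tau'\le C|q|/M$, so $1-\tau'$ is small. Each of $\tau q$, $\tau^2$, $\tau'q^2$, $\tau\tau'q$ and $\tau'\tau^2$ equals $q^2+O(\ta)$.

\subsection{Completing the square}
Define
\begin{gather*}
b(x)\coloneqq\indic_\square(x)\sum_kf(k)\tau(q_k)\nabla h_k(x),\qquad B_j\coloneqq\chi(x_j)\Pi_j-i\nu^{-1/2}b(x_j),\\
\mathcal B\coloneqq\ol{\sum_jB_j^*\cdot B_j},\qquad\mathcal T\coloneqq\ol{\sum_km(k)\ta(q_k)}.
\end{gather*}

\begin{lemma}\label{lem:square}
We have $\mathcal B+\mathcal T\le\mathcal X+CK^{-1/2}\A$. Moreover, there are coefficients $c_{z,k}=(k\cdot\sigma(z)k)\,\omega(|k|)$, with $\omega$ independent of $z$ and $t$ and $k^2|\omega|\le Cm$, such that
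\[
\Big|\mathcal S-\ol{\sum_kc_{z,k}q^2}\Big|\le C\mathcal X+CK^{-1/2}\A.
\]
\end{lemma}
\begin{proof}
\emph{Step 1: kinetic terms.} Let $\mathsf a$ be $I$ or $\sigma(z)$. Expand the square and integrate the cross term by parts. The derivative falls either on $\chi\nabla h_k$ or on $q_k$, and we get
\begin{multline*}
\sum_j\av{B_j^*\cdot\mathsf aB_j}=\sum_j\av{\Pi_j\cdot\chi^2(x_j)\mathsf a\Pi_j}+\nu^{-1}\av{\mu(b\cdot\mathsf ab)}\\
-\sum_kf\,\big\langle\tau\,\xi(\div(\chi\mathsf a\nabla h_k))+\tau'\nu^{-1}\mu(\chi\mathsf a\nabla h_k\cdot\nabla\phi)\big\rangle.
\end{multline*}
By orthonormality,
\[
\nu^{-1}\mu(b\cdot\mathsf ab)=\sum_k(k\cdot\mathsf ak)f^2\tau^2+\nu^{-1/2}\xi(b\cdot\mathsf ab).
\]
The function $b\cdot\mathsf ab$ is a combination of $M^{O(1)}$ functions $\indic_\square h_kh_{k'}$, with coefficients bounded by $CM^{O(1)}$ for every configuration. So the last term has negligible average, by \eqref{eq:second}. Using \eqref{eq:small1} and $|k|f\le K$, we find that, up to a negligible error,
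\begin{equation}\label{eq:kin}
\ol{\sum_j\Pi_j\cdot\chi^2\mathsf a\Pi_j}=\ol{\sum_jB_j^*\cdot\mathsf aB_j}+\ol{\sum_k(k\cdot\mathsf ak)\big(f-(f+f^2)q^2+\varrho\big)}.
\end{equation}
Here $\varrho=fq(q-\tau)+f^2(q^2-\tau^2)$, so that $m\ta\le k^2\varrho\le2m\ta$. For $\mathsf a=I$, the left side of \eqref{eq:kin} is $\mathcal K$. For $\mathsf a=\sigma(z)$, it is $\sum_j\av{\Pi_j\cdot\sigma(x_j)\Pi_j}+O(\mathcal K/M)$, by \eqref{eq:slow}.

\emph{Step 2: localization of kernels.} Let $\alpha$ be a real even symbol with $|\p^\beta\alpha|\le C_\beta K^{O(1)}(1+|k|)^{-4}$ for $|\beta|\le10$. Let $\varsigma$ be $1$ or an entry of $\sigma$. Put $\alpha_P=\alpha\,\vartheta(\lambda k/P)$, with $\lambda\in\{1,2\}$. Summing over all $k\in\frac{2\pi}M\Z^d$, Poisson's formula gives
\[
M^{-d}\int\varsigma(z)\sum_k\alpha_P(k)q_{z,k}^2\,dz=\{W\},\qquad W(x,y)=\Xi(x,y)\sum_{n\in\Z^d}\check\alpha_P(x-y+Mn).
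\]
Here $\check\alpha_P$ is the inverse Fourier transform on $\R^d$, and $\Xi(x,y)=M^{-d}\int\varsigma(z)\chi(x)\chi(y)\,dz$. The function $\Xi$ vanishes unless $|x-y|_\infty\le M/2$, and it differs from $\frac12(\varsigma(x)+\varsigma(y))$ by at most $C(1+|x-y|)/M$. Since $d\le3$,
\[
|\check\alpha_P(x)|+P\,|\check\alpha(x)-\check\alpha_P(x)|\le CK^{O(1)}(1+|x|)^{-10}.
\]
So $W$ differs from $\frac12(\varsigma(x)+\varsigma(y))\check\alpha^{\rm per}(x-y)$ by at most $CK^{O(1)}/P$ in the norm $|\cdot|_\infty$, where $\check\alpha^{\rm per}$ is the periodization on $\La$. By Lemma \ref{lem:cube}, the corresponding values of $\av{[\,\cdot\,]}$ differ by a negligible amount.

\emph{Step 3: the energy.} Apply Step 2 with $\alpha=\hat Y_K-\hat Y_{1/K}$ and $\varsigma=\lambda=1$. The diagonal contributes $\ol{\sum m}$ to $\av{\{W\}}$. The mode $k=0$ contributes $m(0)\ol{(q_0^2-1)}\ge-K^2M^{-d}|\La|$ to $\av{[W]}$. Up to a negligible error, therefore,
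\[
\av{[Y_K-Y_{1/K}]}\ge\ol{\sum_km(q^2-1)}.
\]
Add this to \eqref{eq:kin} with $\mathsf a=I$. The terms $mq^2$ cancel, and $k^2f-m=-k^2f^2$. With \eqref{eq:split} for $s=K$, we obtain
\[
\mathcal G\ge-\mathsf c|\La|+\mathcal B+\mathcal T+\av{\{U_K\}}+\av{[Y_{1/K}]}-CK^{-1/2}\A.
\]
By Lemma \ref{lem:cube}, $\av{[Y_{1/K}]}\ge-CK^{-1/2}\A$. Proposition \ref{prop:upper} now gives
\begin{equation}\label{eq:control}
\mathcal B+\mathcal T+\av{\{U_K\}}+|\av{[Y_{1/K}]}|\le\mathcal X+CK^{-1/2}\A.
\end{equation}

\emph{Step 4: the stress.} Write $\Lc_vV=\Lc_vY_{1/(2K)}+\Lc_vZ+\Lc_vU_K$, where $Z=Y_K-Y_{1/(2K)}$. The first and last terms contribute $O(\mathcal X+K^{-1/2}\A)$, by \eqref{eq:UV}, \eqref{eq:IR}, \eqref{eq:slow} and \eqref{eq:control}.

In the middle term, regard $Z$ as the periodization of a radial function on $\R^d$. Replace $v(x)-v(y)$ by $\frac12(\nabla v(x)+\nabla v(y))(x-y)$ in each periodic image. This costs at most $CK^{O(1)}M^{-2}$ in $|\cdot|_\infty$, which is negligible. By radial symmetry, only $\sigma$ contributes. For traceless $\sigma$, the Fourier transform of $(\sigma x)\cdot\nabla Z$ is
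\[
-\div_k(\sigma k\,\hat Z)=-(k\cdot\sigma k)\,\frac{k\cdot\nabla\hat Z}{k^2}.
\]
Apply Step 2 to each entry, with $\lambda=2$. After summing over the entries, the diagonal of $W$ vanishes by \eqref{eq:cubic}, and the mode $k=0$ does not contribute.

Now combine this with \eqref{eq:kin} for $\mathsf a=\sigma(z)$. There, the term $(k\cdot\sigma k)f$ drops out by \eqref{eq:cubic}, and the terms containing $B_j$ and $\varrho$ are $O(\mathcal B+\mathcal T)$. We obtain the claim with
\[
\omega(|k|)=2(f+f^2)-\vartheta(2k/P)\,\frac{k\cdot\nabla\hat Z}{k^2}.
\]
Finally, $|k\cdot\nabla\hat Z|\le4\hat Z\le Cm$ on the support of $\vartheta(2k/P)$, so $k^2|\omega|\le Cm$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:corr}}
It remains to express $\ol{\sum_kc_{z,k}q^2}$ as a time derivative, up to controlled terms. In this subsection, derivatives of $q$ and of the cutoff $\zeta$ below are taken in all $dN$ variables. Thus
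\[
\Gamma\coloneqq|\nabla q|^2=\nu^{-1}\mu(|\nabla\phi|^2),\quad\Delta q=\xi(\Delta\phi),\quad\Delta^2q=\xi(\Delta^2\phi),\quad\nabla q\cdot\nabla\Delta q=\nu^{-1}\mu(\nabla\phi\cdot\nabla\Delta\phi).
\]
These four quantities are approximated in \eqref{eq:small2}.

\emph{Step 1: a cutoff against crowding.} Divide $\square$ into cubes of side $1/P$. For the $i$th cube, let $g_i$ be the square of a standard bump function, with $g_i\ge1$ on the cube and support in its double. Then $|\nabla g_i|^2\le CP^2g_i$. With $\vartheta$ now the one-dimensional cutoff, set
\[
\zeta\coloneqq\prod_i\vartheta\big(\nu^{-1/4}\xi(g_i)\big).
\]
On the support of $\zeta$ we have $\mu(g_i)\le C\nu P^{-d}$ for all $i$. Hence
\begin{equation}\label{eq:zeta}
|\nabla\zeta|\le CM^{O(1)}\nu^{-1/4},\qquad|\nabla q|\le CM^{O(1)}\quad\text{on }\operatorname{supp}\zeta.
\end{equation}
Both gradients involve only particles in $z+[-M,M]^d$. Since $1-\zeta\le2\nu^{-1/4}\sum_i|\xi(g_i)|$, the family $M^2(1-\zeta)$ is small. Also $(1-\zeta)q^2\le(1-\zeta)M^2+C\ta$. A factor $\zeta$ in front of $1$ or $q^2$ can therefore be dropped, at the cost of $O(\ta)$ and a term $\approx0$.

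On the support of $\zeta$, we have the large sieve inequality
\begin{equation}\label{eq:sieve}
\sum_k\Big|\nu^{-1/2}\sum_{x_j\in\square}h_{k}(x_j)y_j\Big|^2\le C\sum_{x_j\in\square}|y_j|^2
\end{equation}
for vectors $y_j$ in any Hilbert space. Its dual form is $\mu(\indic_\square|h|^2)\le C\nu\int_\square|h|^2$, for $h$ in the span of the $h_k$ with $|k|\le P$. To prove this, bound the supremum of $|h|^2$ on each small cube by $CP^d\sum_{|\beta|\le2}P^{-2|\beta|}\int|\p^\beta h|^2$, with the integral over that cube. Then use the bound on $\mu(g_i)$, sum over the cubes, and apply Bernstein's inequality.

\emph{Step 2: the virial identity.} Let
\[
F=\zeta\tau(q),\qquad\mathbf Y=F\nabla q,\qquad\mathsf p=\nabla q\cdot D,\qquad A_{z,k}=\av{F\mathsf p},
\]
and set
\[
\Omega_k=1+\tfrac12k^4+k^2m,\qquad\mathsf b_k=\nu^{-1/2}\sum_j\nabla h_k(x_j)\cdot B_j.
\]
We claim that
\begin{equation}\label{eq:virial}
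\vep\dot A_{z,k}+\frac{\av{F[\Lc_{\nabla\phi}V]}}{2\sqrt\nu}\approx k^4\big(f+\tfrac12\big)-\Omega_k\av{q^2}+O\big(\av{\mathsf b_k^*\zeta\mathsf b_k}+\Omega_k\av{\ta}\big).
\end{equation}
In the present units, \eqref{eq:mom} computes $\vep\dot A_{z,k}$, with $\hbar=1$ and $\mathcal V=\frac12[V]$. We treat its three terms in turn.

\smallskip
\textbullet\ \emph{The force term.} We have $\int\Lc_{\nabla\phi}V(x,y)\,dy=\phi(x)-|\La|^{-1}\int\phi$. Expanding $\mu=\nu+\sqrt\nu\,\xi$ gives
\[
\nabla q\cdot\nabla\mathcal V=\tfrac12\nu^{-3/2}\sum_{j\ne l}\Lc_{\nabla\phi}V(x_j,x_l)=q+\tfrac12\nu^{-1/2}[\Lc_{\nabla\phi}V].
\]
The second summand yields the second term on the left of \eqref{eq:virial}. The first yields
\begin{equation}\label{eq:t1}
-\av{Fq}\approx-\av{q^2}+O(\av\ta).
\end{equation}

\textbullet\ \emph{The term $\Delta\div\mathbf Y$.} Its four derivatives are contracted in two pairs. So each term of its expansion is a function of $q$ and the $\nu^{-1/4}\xi(g_i)$, bounded by $CM$, times at most two sums over particles. Each sum has the form $\nu^{-n/2}\mu(g)$, where $n$ is the number of linear statistics differentiated in it. Here $g$ is supported in $z+[-M,M]^d$ and bounded by $CM^{O(1)}$. If $n=1$, then $g$ is a Laplacian, and the sum equals $\xi(g)$. In all cases the sum is at most $CM^{O(1)}+|\xi(g)|$.

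There are $M^{O(1)}$ terms in which a derivative falls on $\zeta$. Each carries an extra factor $\nu^{-1/4}$, so together they are $\approx0$ by \eqref{eq:second}. The other terms add up to $\zeta$ times
\[
\tau'''\Gamma^2+2\tau''\Gamma\Delta q+2\tau''\nabla q\cdot\nabla\Gamma+\tau'\Delta\Gamma+\tau'(\Delta q)^2+2\tau'\nabla q\cdot\nabla\Delta q+\tau\Delta^2q.
\]
The first two terms are $\approx0$, because $\Gamma$ and $\Delta q$ are moderate and $|\tau''|+|\tau'''|\le C/M$. The next two are small, because $\nabla q\cdot\nabla\Gamma=\nu^{-3/2}\mu(\nabla\phi\cdot\nabla|\nabla\phi|^2)$ and $\Delta\Gamma=\nu^{-1/2}\xi(\Delta|\nabla\phi|^2)$. By \eqref{eq:small2}, the last three may be replaced by $k^4(\tau'q^2-2\tau'+\tau q)$. Therefore
\begin{equation}\label{eq:t2}
-\tfrac14\av{\Delta\div\mathbf Y}\approx\tfrac12k^4\av{1-q^2}+O(k^4\av\ta).
\end{equation}

\textbullet\ \emph{The term containing $\nabla\mathbf Y$.} We have
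\[
\nabla\mathbf Y=\zeta\tau'\,\nabla q\otimes\nabla q+\tau\,\nabla\zeta\otimes\nabla q+F\nabla^2q.
\]
The matrix $\nabla^2q$ is block diagonal, with blocks $\nu^{-1/2}\nabla^2\phi(x_j)$. By \eqref{eq:zeta}, the last two matrices thus have norm at most $CM^{O(1)}\nu^{-1/4}$, and they involve only particles in $z+[-M,M]^d$. By the last bound in \eqref{eq:slow}, their contribution is $\approx0$. The first matrix contributes $\av{\mathsf p^*\zeta\tau'\mathsf p}$.

Let $\kappa=k^2f$, so that $\int\nabla h_k\cdot b=\kappa\tau$. Since $\div v=0$, the definitions of $\mathsf p$ and $\mathsf b_k$ give
\[
\mathsf p-i\kappa\tau=\mathsf b_k+\nu^{-1/2}\sum_jh_k(x_j)\nabla\chi(x_j)\cdot\Pi_j+\xi(\vep v\cdot\nabla\phi)+i\nu^{-1/2}\xi(\nabla h_k\cdot b).
\]
Each of the last three operators $E$ satisfies $\av{E^*\zeta E}\approx0$. For the first, use \eqref{eq:sieve} and $|\nabla\chi|\le C/M$. For the other two, use \eqref{eq:second} and \eqref{eq:slow}, expanding $b$ as in the proof of Lemma \ref{lem:square}. Next, we have pointwise
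\[
|\mathsf p\Psi|^2=|(\mathsf p-i\kappa\tau)\Psi|^2-\kappa^2\tau^2|\Psi|^2-\kappa\tau\,\nabla q\cdot\nabla|\Psi|^2.
\]
Multiply by $\zeta\tau'$ and integrate by parts. By \eqref{eq:small2} and \eqref{eq:zeta},
\[
\av{\div(\zeta\tau\tau'\nabla q)}\approx k^2\av{1-q^2}+O(k^2\av\ta).
\]
Since $\kappa^2+\kappa k^2=k^2m$, we conclude that
\begin{equation}\label{eq:t3}
\av{\mathsf p^*\zeta\tau'\mathsf p}\approx k^4f-k^2m\av{q^2}+O\big(\av{\mathsf b_k^*\zeta\mathsf b_k}+k^2m\av\ta\big).
\end{equation}
Adding \eqref{eq:t1}, \eqref{eq:t2} and \eqref{eq:t3} proves \eqref{eq:virial}.

\smallskip
\emph{Step 3: summation.} Define
\[
\mathcal C\coloneqq\vep M^{-d}\int_\La\sum_k\frac{c_{z,k}}{\Omega_k}A_{z,k}\,dz.
\]
By \eqref{eq:zeta} and \eqref{eq:slow}, $M^{-d}\int\sum_k|A_{z,k}|\,dz\le CM^{O(1)}\nu^{1/8}\A$. The first bound in \eqref{eq:slow} then shows that $\mathcal C$ is negligible. So is the part of $\dot{\mathcal C}$ in which the derivative falls on $c_{z,k}$.

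Multiply \eqref{eq:virial} by $c_{z,k}/\Omega_k$, sum over $k$, and apply $M^{-d}\int dz$. The constant terms $k^4(f+\frac12)$ cancel by \eqref{eq:cubic}. Since $|c_{z,k}|\le Cm$, the terms containing $\ta$ are $O(\mathcal T)$. Since $|c_{z,k}|/\Omega_k\le Ck^{-2}$ and $\nabla h_k=kh_{-k}$, the terms containing $\mathsf b_k$ are $O(\mathcal B)$. This follows from \eqref{eq:sieve}, applied in each configuration to the components of $B_j\Psi$.

The remaining force terms add up to $\frac12\nu^{-1/2}\av{[\Lc_wV]}$, where
\[
w(x)=M^{-d}\int_\La\sum_k\frac{c_{z,k}}{\Omega_k}F_{z,k}\nabla\phi_{z,k}(x)\,dz.
\]
This vector field depends on the configuration, but $\|\nabla w\|_{L^\infty}\le CM^{O(1)}$ always holds. The classical estimate \eqref{eq:ccomm} is valid for each configuration. In the present units it gives
\[
\nu^{-1/2}|\av{[\Lc_wV]}|\le CM^{O(1)}\nu^{-1/2}\big(\av{[V]}+C_0\nu^{1-2/d}\g(N)|\La|\big)\le CM^{O(1)}\nu^{-1/6}\A,
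\]
which is negligible. We have shown that
\[
\Big|\ol{\sum_kc_{z,k}q^2}+\dot{\mathcal C}\Big|\le C(\mathcal B+\mathcal T)+CK^{-1/2}\A.
\]
With Lemma \ref{lem:square}, this yields $|\mathcal S+\dot{\mathcal C}|\le C\mathcal X+CK^{-1/2}\A$. Since $K^{-1/2}\le C\nu^{-a}$, the function $\mathsf C=\e_0\mathcal C/|\La|$ has the required properties by \eqref{eq:dict}. \qed

\end{document}
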